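\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{theor}{Theorem}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Tensor products with Cartan powers of the adjoint module]{The Chari--Fourier--Sagaki conjecture\\ for Cartan powers of the adjoint module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Chari--Fourier--Sagaki order compares pairs of dominant weights with a fixed sum, and the corresponding tensor products are conjectured to grow along it. Chari--Fourier--Sagaki (resp., Speyer) proved this when the sum is a multiple of a minuscule weight (resp., in type $A$). Neither result applies to $F_4$ or $E_8$. We prove the conjecture in types $F_4$, $E_6$, $E_7$, $E_8$ for every comparison whose lower pair $(\lambda,\mu)$ has $\mu$ a multiple of a dominant root and $\lambda-\mu$ dominant. The proof is an injection between sets of Littelmann paths. As corollaries, we settle the case in which the sum is a multiple of the highest root and, in type $E$, the case in which one factor of the smaller product is the adjoint module. We do not prove the conjecture for arbitrary weights.
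\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tensor product of two irreducible modules of a simple Lie algebra tends to become larger when the highest weights are brought closer together and their sum is kept fixed. For $\mathfrak{sl}_2$ this is read off from the Clebsch--Gordan formula. For $\mathfrak{sl}_n$, a precise statement was conjectured by Lam--Postnikov--Pylyavskyy (see \cite{DP,LPP}), and Chari--Fourier--Sagaki \cite{CFS} formulated it for all simple Lie algebras. They proved it when the sum of the highest weights is a multiple of a minuscule weight. The next case is that of a dominant root, which gives the smallest nontrivial modules of $F_4$ and $E_8$. In this paper we treat this case, and we require only one of the four highest weights involved to be a multiple of the root.

To state the results, let $\g$ be a complex simple Lie algebra, $P_+$ its set of dominant integral weights, and $V(\lambda)$ the irreducible module with highest weight $\lambda\in P_+$. For $\lambda,\mu,\lambda',\mu'\in P_+$, write $(\lambda,\mu)\preceq(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and
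\begin{equation}\label{order}
\min\{\pair{\lambda}{\gamma^\vee},\pair{\mu}{\gamma^\vee}\}\le
\min\{\pair{\lambda'}{\gamma^\vee},\pair{\mu'}{\gamma^\vee}\}
\end{equation}
for every positive coroot $\gamma^\vee$. The notation $V\hookrightarrow V'$ means that there is an injective homomorphism of $\g$-modules from $V$ to $V'$.

\begin{conj}[{\cite{CFS}; see also \cite[Conjecture 1.1]{GJ}}]
If $(\lambda,\mu)\preceq(\lambda',\mu')$, then $V(\lambda)\otimes V(\mu)\hookrightarrow V(\lambda')\otimes V(\mu')$.
\end{conj}

Our main result is as follows.

\begin{theor}
Let $\g$ be of type $F_4$, $E_6$, $E_7$, or $E_8$, let $\varpi$ be a dominant root, and let $q\in\Z_{\ge0}$. Then
\[
V(\lambda+\xi)\otimes V(q\varpi)\hookrightarrow V(\lambda)\otimes V(q\varpi+\xi)
\]
for all $\lambda,\xi\in P_+$ such that $\lambda-q\varpi\in P_+$.
\end{theor}

\begin{coro}
For these $\g$ and $\varpi$, the Conjecture holds in each of the following cases.
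\begin{enumerate}
\item The weight $\mu$ is a multiple of $\varpi$, and $\lambda-\mu$ is dominant.
\item The sum $\lambda+\mu$ is a multiple of $\varpi$. In particular, for $q\ge1$,
\[
V((q+1)\varpi)\otimes V((q-1)\varpi)\hookrightarrow V(q\varpi)\otimes V(q\varpi).
\]
\item The Lie algebra $\g$ is of type $E$, and $V(\mu)$ is the adjoint module.
\end{enumerate}
\end{coro}

These statements fall short of the full Conjecture, which to our knowledge remains open in all four types. Our argument also applies to the other fundamental weights in type $E$, but in general only under an additional lower bound on $\lambda$ (see Theorem \ref{main} and Remark \ref{limit}).

The proof uses Littelmann's path model \cite{Lit1,Lit2,Lit3}. The weight $\varpi$ is a fundamental weight $\varpi_i$. We first transfer $\xi$ from one factor to the other within the Levi subalgebra obtained by removing the vertex $i$. The resulting path may cross the $i$-th wall of the dominant chamber. We then fold it back, and show that it stays on the correct side of the remaining walls.

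Let us comment on earlier work. In type $A$, important cases of the Conjecture were proved in \cite{LPP}, Dobrovolska--Pylyavskyy \cite{DP} proved the containment of the sets of constituents, and Speyer \cite{Spe} proved the whole statement. Le--Nguyen \cite{LN} obtained an analogue for the universal characters of the classical groups. Barth--Kus \cite{BK} treated types $A_2$ and $C_2$, and type $G_2$ under additional hypotheses, by means of fusion products. Goertzen--Jeralds \cite{GJ} studied the Kac--Moody version; their introduction gives a recent account of the problem.

The results closest to ours concern multiples of one fundamental weight. Besides the minuscule case in \cite{CFS}, Fourier--Hernandez \cite{FH} proved the analogous inclusions for Kirillov--Reshetikhin modules at every vertex. At the vertices in the Theorem these modules are reducible over $\g$, so their result is a different statement from part (2) of the Corollary. Our folding step uses root operators in the form of Pitman transforms (cf.\ \cite{BBO}). The idea of exchanging the ends of two paths is familiar from the Lindstr\"om--Gessel--Viennot method.

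The plan of the paper is the following. Section 2 collects the facts on paths that we need and carries out the transfer within a Levi subalgebra. Section 3 studies paths whose shape is a multiple of a fundamental weight. The Theorem and the Corollary are proved in Section 4.

\section{Littelmann paths and tensor product multiplicities}

Let $I$ be the vertex set of the Dynkin diagram, numbered as in Bourbaki. Denote by $\alpha_j$, $\alpha_j^\vee$, $\varpi_j$, $s_j$ $(j\in I)$ the simple roots, simple coroots, fundamental weights, and simple reflections, by $P$ the weight lattice, and by $W$ the Weyl group. For $J\subset I$, let $W_J$ be the corresponding parabolic subgroup, $w_J$ its longest element, and $\g_J$ the corresponding Levi subalgebra. A weight $\lambda\in P$ is \emph{$J$-dominant} if $\pair{\lambda}{\alpha_j^\vee}\ge0$ for all $j\in J$. For $J$-dominant weights $\lambda,\mu,\nu$, we write $c_{\lambda,\mu}^{\nu}(J)$ for the tensor product multiplicity of $\g_J$. We omit $J$ when $J=I$.

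A \emph{path} is a continuous, rational, piecewise linear map $\pi\colon[0,T]\to P\otimes\mathbb{R}$ with $\pi(0)=0$ and $\wt(\pi):=\pi(T)\in P$. We write $\pi*\pi'$ for the concatenation, which runs through $\pi$ first, and $\pi_\lambda$ for the straight path to $\lambda$. For $j\in I$, set
\[
h_j^\pi(t):=\pair{\pi(t)}{\alpha_j^\vee},\qquad
M_j^\pi(t):=\max_{0\le u\le t}\bigl(-h_j^\pi(u)\bigr),\qquad
\varepsilon_j(\pi):=M_j^\pi(T).
\]
All paths used below are concatenations of Lakshmibai--Seshadri paths (Definition \ref{LS}), and for these $\varepsilon_j(\pi)$ is an integer.

Let $e_j,f_j$ be the root operators of \cite[Section 1]{Lit2}. They are mutually inverse partial maps, and we let them preserve the time parameter. The path $e_j^k\pi$ is defined exactly for $0\le k\le\varepsilon_j(\pi)$, and
\begin{equation}\label{raise}
(e_j^k\pi)(t)=\pi(t)+\max\{0,\ M_j^\pi(t)-\varepsilon_j(\pi)+k\}\,\alpha_j .
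\end{equation}
It satisfies $\varepsilon_j(e_j^k\pi)=\varepsilon_j(\pi)-k$ and $\wt(e_j^k\pi)=\wt(\pi)+k\alpha_j$. If $h_j^\pi$ is weakly increasing, then
\begin{equation}\label{lower}
(f_j^k\pi)(t)=\pi(t)-\min\{k,\ h_j^\pi(t)\}\,\alpha_j
\qquad\text{for }0\le k\le\pair{\wt(\pi)}{\alpha_j^\vee}.
\end{equation}
At each time, $e_j$ and $f_j$ either preserve the velocity of a path or reflect it by $s_j$.

\begin{defi}
Let $\lambda$ be $J$-dominant. A path $\pi$ is \emph{$(\lambda,J)$-dominant} if $\varepsilon_j(\pi)\le\pair{\lambda}{\alpha_j^\vee}$ for all $j\in J$; when $J=I$, we call it \emph{$\lambda$-dominant}. For a $(0,J)$-dominant path $\eta$, let $\B_J(\eta)$ be the set of paths obtained from $\eta$ by applying operators $f_j$, $j\in J$. We abbreviate $\B_J(\pi_\mu)$ to $\B_J(\mu)$, and $\B_I$ to $\B$.
\end{defi}

\begin{prop}[{See \cite{Lit2}}]\label{LR}
Let $J\subset I$, and let $\eta$ be a $(0,J)$-dominant path of weight $\mu$.
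\begin{enumerate}
\item The set $\B_J(\eta)$ is the connected component of $\eta$ under the operators $e_j,f_j$, $j\in J$, and $\eta$ is its only $(0,J)$-dominant element.
\item For $J$-dominant weights $\lambda,\nu$, the number of $(\lambda,J)$-dominant paths of weight $\nu-\lambda$ in $\B_J(\eta)$ equals $c_{\lambda,\mu}^\nu(J)$.
\end{enumerate}
\end{prop}

\begin{defi}[{See \cite{Lit1}}]\label{LS}
Let $\mu\in P_+$ have stabilizer $W_\mu\subset W$, and let $T\in\Z_{>0}$. A \emph{Lakshmibai--Seshadri path} (LS path) of shape $T\mu$ is given by cosets $\tau_1>\cdots>\tau_s$ in $W/W_\mu$ and times $0=t_0<t_1<\cdots<t_s=T$; its velocity on $[t_{k-1},t_k]$ is $\tau_k\mu$. For $1\le k<s$, we require a saturated chain from $\tau_k$ to $\tau_{k+1}$ in the Bruhat order such that $t_k\pair{\kappa\mu}{\gamma^\vee}\in\Z$ for each of its covering relations $s_\gamma\kappa>\kappa$.
\end{defi}

By \cite{Lit1}, the set of these paths is $\B(T\mu)$. Since the cosets decrease, each velocity of an LS path minus any earlier velocity is a sum of positive roots.

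\begin{prop}[{See \cite[Theorem 10.1]{Lit3}}]\label{chain}
Let $\pi\in\B(\mu)$ and $x\in\B(\xi)$ have cosets $\tau_1>\cdots>\tau_s$ and $\kappa_1>\cdots>\kappa_u$, respectively. If $\tau_1,\ldots,\tau_s,\kappa_1,\ldots,\kappa_u$ admit representatives in $W$ which are weakly decreasing in the Bruhat order, then $\pi*x\in\B(\pi_\mu*\pi_\xi)$.
\end{prop}

The following lemma is the first half of our injection.

\begin{lem}\label{levi}
Let $\lambda,\mu,\xi,\nu\in P_+$ and $J\subset I$. Let $\mathcal{A}$ be the set of $(\lambda+\xi)$-dominant paths of weight $\nu-\lambda-\xi$ in $\B(\mu)$. There is an injection $\mathcal{A}\to\B(\mu)\times\B_J(\xi)$, $\pi\mapsto(\pi',x)$, with the following properties.
\begin{enumerate}
\item The path $\pi_\lambda*\pi'$ is obtained from $\pi_\lambda*\pi$ by operators $e_j$, $j\in J$, each acting on the second factor.
\item The path $\pi'*x$ is $(\lambda,J)$-dominant and has weight $\nu-\lambda$.
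\item For $i\notin J$, we have $\varepsilon_i(\pi')\le\pair{\lambda+\wt(x)}{\alpha_i^\vee}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\pi\in\mathcal{A}$, apply operators $e_j$, $j\in J$, to $\pi_\lambda*\pi$ as long as possible. Since $\pi_\lambda$ stays in the dominant chamber, \eqref{raise} shows that each of them acts on the second factor. We arrive at a $(0,J)$-dominant path $\eta=\pi_\lambda*\pi'$, which depends only on $\pi$ by Proposition \ref{LR} (1).

Fix $\pi'$, and put $\zeta:=\wt(\eta)$. If $\pi\in\mathcal{A}$ leads to $\pi'$, then $\pi_\lambda*\pi$ is a $(\xi,J)$-dominant element of $\B_J(\eta)$ of weight $\nu-\xi$. Hence there are at most $c_{\xi,\zeta}^{\nu}(J)$ such paths $\pi$. This number equals $c_{\zeta,\xi}^{\nu}(J)$, which counts the $(\zeta,J)$-dominant paths $x\in\B_J(\xi)$ of weight $\nu-\zeta$. Assigning distinct such $x$ to distinct such $\pi$, we obtain an injection satisfying (1) and (2).

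By (1) and (2), we have $\xi-\wt(x)=\wt(\pi')-\wt(\pi)=\sum_{j\in J}n_j\alpha_j$, where $n_j$ is the number of times $e_j$ was applied. Formula \eqref{raise} gives $\pi'(t)-\pi(t)=\sum_{j\in J}\phi_j(t)\alpha_j$ with $0\le\phi_j(t)\le n_j$. For $i\notin J$, it follows that
\[
h_i^{\pi'}(t)\ge h_i^\pi(t)+\pair{\xi-\wt(x)}{\alpha_i^\vee}
\ge-\pair{\lambda+\xi}{\alpha_i^\vee}+\pair{\xi-\wt(x)}{\alpha_i^\vee},
\]
which is (3).
\end{proof}

\section{Paths whose shape is a multiple of a fundamental weight}

From now on, fix $i\in I$, and put $\varpi:=\varpi_i$ and $J:=I\setminus\{i\}$. Paths in $\B(q\varpi)$ are parametrized by $[0,q]$, so that their velocities lie in $W\varpi$. By $\B(0)$ we mean the set consisting of the path of duration zero. We assume that
\begin{equation}\label{simple}
\pair{\alpha_i}{\alpha_j^\vee}=-1\qquad\text{for every neighbor $j$ of $i$}.
\end{equation}
For such $j$, the element $s_i\alpha_j^\vee=\alpha_i^\vee+\alpha_j^\vee$ is a positive coroot. For $\beta\in W\varpi$ and $r\in\Z_{\ge0}$, let $[\beta]^r$ denote the straight path with velocity $\beta$ and duration $r$.

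\begin{defi}
A path in $\B(q\varpi)$ is \emph{reduced} if none of its velocities is $\varpi$ or $s_i\varpi$.
\end{defi}

Since $s_i$ exchanges these two weights, the operators $e_i$ and $f_i$ send reduced paths to reduced paths.

\begin{lem}\label{split}
The set $\B(q\varpi)$ consists exactly of the paths
\[
\pi_0*[s_i\varpi]^r*[\varpi]^n,
\]
where $q_0,r,n\in\Z_{\ge0}$ satisfy $q_0+r+n=q$, and $\pi_0\in\B(q_0\varpi)$ is reduced. The data $\pi_0,r,n$ are determined by the path.
\end{lem}

\begin{proof}
In $W/W_J$, the only coset of length one is $s_iW_J$, and it lies below every coset other than $W_J$. The cosets of length two are $s_js_iW_J$ for the neighbors $j$ of $i$. Thus the velocities $s_i\varpi$ and $\varpi$ can occur only at the end of an LS path, in this order.

A saturated chain from length at least two to length at most one contains a covering relation $s_js_iW_J>s_iW_J$. A saturated chain from positive length to length zero contains $s_iW_J>W_J$. Since $\pair{s_i\varpi}{\alpha_j^\vee}=\pair{\varpi}{\alpha_i^\vee}=1$, the corresponding break times are integers. This gives the decomposition, which is clearly unique. The converse holds because the condition in Definition \ref{LS} is automatic at an integer time.
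\end{proof}

\begin{lem}\label{standard}
Let $q\ge1$, $\xi\in P_+$, $\pi\in\B(q\varpi)$, and $x\in\B_J(\xi)$.
\begin{enumerate}
\item The function $h_i^x$ is weakly increasing, and so is $h_i^x+h_j^x$ for every neighbor $j$ of $i$.
\item The path $\pi*x$ belongs to $\B(\pi_{q\varpi}*\pi_\xi)$.
\item If the last velocity of $\pi$ is not $\varpi$, then $\pi*f_i^mx\in\B(\pi_{q\varpi}*\pi_\xi)$ for $0\le m\le\pair{\wt(x)}{\alpha_i^\vee}$.
\end{enumerate}
\end{lem}

\begin{proof}
The velocities of $x$ lie in $W_J\xi$, and $W_J$ permutes the positive coroots which involve $\alpha_i^\vee$. This proves (1).

For (2) and (3), we may assume $\xi\ne0$. Choose maximal representatives for the cosets of $\pi$, and minimal representatives for those of $x$ (resp., $f_i^mx$). Both choices preserve the Bruhat order. The last representative for $\pi$ is at least $w_J$ (resp., $s_iw_J$). The first representative for $x$ (resp., $f_i^mx$) is at most $w_J$ (resp., $s_iw_J$), because the velocities lie in $W_J\xi$ (resp., $W_J\xi\cup s_iW_J\xi$). Now Proposition \ref{chain} applies.
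\end{proof}

Let $N$ be the maximum of $\pair{\varpi}{\gamma^\vee}$ over all coroots $\gamma^\vee$. For $\lambda\in P_+$ and $q\ge1$, consider the following two conditions:
\begin{enumerate}
\item[(a)] the weight $\varpi$ is a root, and it has the same length as $\alpha_i$ and as $\alpha_j$ for every neighbor $j$ of $i$;
\item[(b)] $\pair{\lambda}{\alpha_i^\vee+\alpha_j^\vee}\ge Nq$ for every neighbor $j$ of $i$.
\end{enumerate}

\begin{ex}\label{roots}
The dominant roots are $\varpi_1$ and $\varpi_4$ in type $F_4$, $\varpi_2$ in type $E_6$, $\varpi_1$ in type $E_7$, and $\varpi_8$ in type $E_8$. Each of them satisfies \eqref{simple} and (a).
\end{ex}

The operator $e_i$ moves a path towards the walls of the neighbors of $i$. The next proposition shows that this does no harm as long as $\varepsilon_i$ remains large compared with the duration of the path.

\begin{prop}\label{fold}
Let $\lambda\in P_+$ and $q\ge1$ satisfy $p:=\pair{\lambda}{\alpha_i^\vee}\ge q$, and assume {\rm(a)} or {\rm(b)}. Let $\pi_0\in\B(q_0\varpi)$ be $(\lambda,J)$-dominant, where $q_0\le q$. If $k\in\Z_{\ge0}$ satisfies
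\begin{equation}\label{room}
\varepsilon_i(\pi_0)-k\ge q_0+p-q,
\end{equation}
then $e_i^k\pi_0$ is $(\lambda,J)$-dominant.
\end{prop}

\begin{proof}
Write $h_j:=h_j^{\pi_0}$, $\widetilde h_j:=h_j^{e_i^k\pi_0}$, and $D:=\varepsilon_i(\pi_0)-k$; note that $D\ge q_0$. We have to show that $\widetilde h_j(t)\ge-\pair{\lambda}{\alpha_j^\vee}$ for $j\in J$ and $0\le t\le q_0$. By \eqref{raise}, we have $\widetilde h_j(t)=h_j(t)$ unless $j$ is a neighbor of $i$ and $M_i^{\pi_0}(t)>D$. In that case, choose $v\le t$ with $M_i^{\pi_0}(t)=-h_i(v)$. Then \eqref{raise} and \eqref{simple} give
\begin{equation}\label{newheight}
\widetilde h_j(t)=h_j(t)+h_i(v)+D .
\end{equation}

Assume (a). If $\beta$ and $\gamma$ are roots of the same length, then $\pair{\beta}{\gamma^\vee}\ge-1$ unless $\beta=-\gamma$. Since $h_i(v)<-D\le-v$, the velocity $-\alpha_i$ occurs before time $v$. Let $u<v$ be the time at which it begins; then $h_i(u)\ge-u$. For every later velocity $\beta$, the element $\beta+\alpha_i$ is a sum of positive roots, and hence $\beta$ is neither $-\alpha_j$ nor $-\alpha_i-\alpha_j$. Therefore both $h_j$ and $h_i+h_j$ have slope at least $-1$ on $[u,q_0]$. We obtain
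\begin{align*}
h_j(t)+h_i(v)
&=\bigl(h_j(t)-h_j(v)\bigr)+\bigl((h_i+h_j)(v)-(h_i+h_j)(u)\bigr)+h_i(u)+h_j(u)\\
&\ge-(t-v)-(v-u)-u+h_j(u)\\
&=h_j(u)-t .
\end{align*}
Since $t\le q_0\le D$, equation \eqref{newheight} yields $\widetilde h_j(t)\ge h_j(u)\ge-\pair{\lambda}{\alpha_j^\vee}$.

Assume (b). Both $h_j$ and $h_i+h_j$ have slope at least $-N$ everywhere, so $h_j(t)+h_i(v)\ge-Nq_0$. By \eqref{room} and \eqref{newheight},
\[
\widetilde h_j(t)\ge-(N-1)q_0+p-q\ge p-Nq\ge-\pair{\lambda}{\alpha_j^\vee}.\qedhere
\]
\end{proof}

\section{Main result}

We keep the notation of Section 3. By Example \ref{roots}, the following statement contains the Theorem of the Introduction; the case $q=0$ of the latter is the inclusion of the Cartan component.

\begin{thm}\label{main}
Let $i\in I$ satisfy \eqref{simple}, and put $\varpi=\varpi_i$. Let $\lambda\in P_+$ and $q\ge1$ satisfy $\pair{\lambda}{\alpha_i^\vee}\ge q$, and assume {\rm(a)} or {\rm(b)}. Then
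\[
c_{\lambda+\xi,\ q\varpi}^{\nu}\le c_{\lambda,\ q\varpi+\xi}^{\nu}
\]
for all $\xi,\nu\in P_+$.
\end{thm}

We first derive the three parts of the Corollary of the Introduction. In Corollaries \ref{cor1} and \ref{cor2}, the Lie algebra $\g$ is of type $F_4$, $E_6$, $E_7$, or $E_8$, and $\varpi$ is a dominant root.

\begin{cor}\label{cor1}
Suppose that $(\lambda,q\varpi)\preceq(\lambda',\mu')$ and that $\lambda-q\varpi\in P_+$. Then $V(\lambda)\otimes V(q\varpi)\hookrightarrow V(\lambda')\otimes V(\mu')$.
\end{cor}

\begin{proof}
Condition \eqref{order} for the simple coroots shows that $\lambda'-q\varpi$ and $\xi:=\mu'-q\varpi$ are dominant. Since $\lambda=\lambda'+\xi$, we can apply Theorem \ref{main} to $\lambda'$ and $\xi$.
\end{proof}

If $\lambda+\mu$ is a multiple of $\varpi$, then so are $\lambda$ and $\mu$, and one of $\pm(\lambda-\mu)$ is dominant. Thus this case is covered by Corollary \ref{cor1}. It extends to any number of factors.

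\begin{cor}\label{cor2}
Let $(a_1,\ldots,a_k)$ and $(b_1,\ldots,b_k)$ be partitions of the same integer, with zero parts allowed. If $a_1+\cdots+a_l\ge b_1+\cdots+b_l$ for all $l$, then
\[
V(a_1\varpi)\otimes\cdots\otimes V(a_k\varpi)\hookrightarrow V(b_1\varpi)\otimes\cdots\otimes V(b_k\varpi).
\]
\end{cor}

\begin{proof}
The second partition is reached from the first by finitely many moves, each replacing two parts $p+1,q$ with $p>q$ by $p,q+1$. Apply Corollary \ref{cor1} to each move.
\end{proof}

\begin{cor}\label{cor3}
Let $\g$ be of type $E_6$, $E_7$, or $E_8$, with highest root $\varpi=\varpi_i$. If $(\lambda,\varpi)\preceq(\lambda',\mu')$, then $V(\lambda)\otimes\g\hookrightarrow V(\lambda')\otimes V(\mu')$.
\end{cor}

\begin{proof}
By Corollary \ref{cor1}, we may assume that $\pair{\lambda}{\alpha_i^\vee}=0$. After exchanging $\lambda'$ and $\mu'$ if necessary, we have $\pair{\lambda'}{\alpha_i^\vee}=0$ and $\pair{\mu'}{\alpha_i^\vee}=1$. Then $\xi:=\mu'-\varpi$ is dominant, and $\lambda=\lambda'+\xi$.

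Let $I_0$ be the connected component of $\{j\in I\mid\pair{\lambda'}{\alpha_j^\vee}=0\}$ containing $i$. Condition \eqref{order} for the coroot $\sum_{j\in I_0}\alpha_j^\vee$ shows that $\pair{\lambda}{\alpha_j^\vee}=0$ for all $j\in I_0$. Hence every $\lambda$-dominant path $\pi\in\B(\varpi)$ satisfies
\begin{equation}\label{zero}
\varepsilon_j(\pi)=0\qquad\text{for all }j\in I_0 .
\end{equation}
Apply Lemma \ref{levi} to $\lambda'$, $\varpi$, and $\xi$. We claim that each operator $e_l$ used in Lemma \ref{levi} (1) preserves property \eqref{zero} of the second factor. By \eqref{zero}, we have $l\notin I_0$. If $l$ has no neighbor in $I_0$, then the functions $h_j$, $j\in I_0$, are unchanged. Otherwise $\pair{\lambda'}{\alpha_l^\vee}\ge1$, so $e_l$ acts only if the second factor has $\varepsilon_l\ge2$. This forces it to be $[-\alpha_l]^1$. The path $e_l[-\alpha_l]^1$ runs to $-\alpha_l/2$ and back, and has $\varepsilon_j=0$ for all $j\ne l$. The claim follows.

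In particular, $\varepsilon_i(\pi')=0$. By Lemma \ref{levi} (2) and Lemma \ref{standard} (1), (2), the path $\pi'*x$ is a $\lambda'$-dominant element of $\B(\pi_\varpi*\pi_\xi)$ with $\lambda'+\wt(\pi'*x)=\lambda+\wt(\pi)$. Proposition \ref{LR} (2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $p:=\pair{\lambda}{\alpha_i^\vee}$. Let $\mathcal{C}$ be the set of pairs $(\pi',x)\in\B(q\varpi)\times\B_J(\xi)$ with properties (2) and (3) of Lemma \ref{levi}. Let $\mathcal{D}$ be the set of $\lambda$-dominant paths of weight $\nu-\lambda$ in $\B(\pi_{q\varpi}*\pi_\xi)$. By Proposition \ref{LR} (2) and Lemma \ref{levi},
\[
c_{\lambda+\xi,\ q\varpi}^{\nu}\le\#\mathcal{C}
\qquad\text{and}\qquad
c_{\lambda,\ q\varpi+\xi}^{\nu}=\#\mathcal{D}.
\]
It is therefore enough to construct an injection $\Psi\colon\mathcal{C}\to\mathcal{D}$.

Let $(\pi',x)\in\mathcal{C}$. If $\varepsilon_i(\pi')\le p$, set $\Psi(\pi',x):=\pi'*x$. This path lies in $\mathcal{D}$ by Lemma \ref{standard} (1), (2).

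Now suppose that $\varepsilon_i(\pi')=p+m$ with $m\ge1$. Property (3) says that $m\le\pair{\wt(x)}{\alpha_i^\vee}$, so $f_i^mx$ is defined and is given by \eqref{lower}. Write $\pi'=\pi_0*[s_i\varpi]^r*[\varpi]^n$ as in Lemma \ref{split}, with $\pi_0\in\B(q_0\varpi)$, and put
\[
d:=\varepsilon_i(\pi_0),\qquad H:=\pair{\wt(\pi_0)}{\alpha_i^\vee},\qquad k:=m+n .
\]
Since $\pair{s_i\varpi}{\alpha_i^\vee}=-1$ and $\pair{\varpi}{\alpha_i^\vee}=1$, we have
\begin{equation}\label{depth}
p+m=\max\{d,\ r-H\}.
\end{equation}
As $-H\le d$, this gives $d\ge p+m-r$, and hence
\begin{equation}\label{enough}
d-k\ge p-r-n=q_0+p-q\ge0 .
\end{equation}
Thus $e_i^k\pi_0$ is defined, and we set
\[
\psi=\Psi(\pi',x):=(e_i^k\pi_0)*[s_i\varpi]^{r+n}*(f_i^mx).
\]

We first check that $\psi$ lies in the correct crystal and has the correct weight. The path $e_i^k\pi_0$ is reduced. By Lemma \ref{split}, the first two factors of $\psi$ form an element of $\B(q\varpi)$, and its last velocity is not $\varpi$. Hence $\psi\in\B(\pi_{q\varpi}*\pi_\xi)$ by Lemma \ref{standard} (3). Moreover,
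\[
\wt(\psi)-\wt(\pi'*x)=(k-n-m)\alpha_i=0 .
\]

Next we compute $\varepsilon_i(\psi)$. On the first factor, the function $h_i^\psi$ has minimum $-(d-k)$ and final value $H+2k$. It then decreases by $r+n$ on the second factor. On the third factor it decreases by a further $m$, and is weakly increasing afterwards. By \eqref{depth},
\begin{equation}\label{newdepth}
\varepsilon_i(\psi)=\max\{d-k,\ r-H-k\}=p+m-k=p-n\le p .
\end{equation}

We now show that $\psi$ is $(\lambda,J)$-dominant. At every time, $\psi$ and $\pi'*x$ differ by a multiple of $\alpha_i$, so only the neighbors $j$ of $i$ need to be considered. Let $t^*$ be the first time at which $h_i^x$ takes the value $m$. We verify the inequality $h_j^\psi\ge-\pair{\lambda}{\alpha_j^\vee}$ on three consecutive intervals.
\begin{itemize}
\item On $[0,q_0]$, it follows from Proposition \ref{fold}, whose hypothesis \eqref{room} is \eqref{enough}.
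\item On $[q_0,q+t^*]$, the function $h_j^\psi$ is weakly increasing. Indeed, $\pair{s_i\varpi}{\alpha_j^\vee}=1$. For $t\le t^*$, we have $(f_i^mx)(t)=s_ix(t)$, and its pairing with $\alpha_j^\vee$ is $(h_i^x+h_j^x)(t)$, which is weakly increasing by Lemma \ref{standard} (1).
\item From time $q+t^*$ on, the path $\psi$ coincides with $\pi'*x$, which is $(\lambda,J)$-dominant.
\end{itemize}
Together with \eqref{newdepth}, this proves that $\psi\in\mathcal{D}$.

It remains to recover $(\pi',x)$ from $\Psi(\pi',x)$. Cutting this path at time $q$ gives $\pi''\in\B(q\varpi)$ and $x''\in\B(\xi)$. The coefficient of $\alpha_i$ in $\xi-\wt(x'')$ is $0$ in the first case of the construction, and is $m\ge1$ in the second. In the first case, $(\pi',x)=(\pi'',x'')$. In the second, we have $x=e_i^mx''$, and $n$ is determined by \eqref{newdepth}. Lemma \ref{split}, applied to $\pi''$, determines $e_i^{m+n}\pi_0$ and $r+n$. These determine $\pi_0$ and $r$, and hence $\pi'$. Therefore $\Psi$ is injective, and the theorem follows.
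\end{proof}

\begin{rem}\label{limit}
Conditions (a) and (b) enter only through Proposition \ref{fold}. Two examples in type $E_8$ show why this step is needed and where it stops working.

Take $i=8$, $q=1$, and $\lambda=\xi=\varpi_8$. The path $[-\alpha_8]^1$ is $(\lambda+\xi)$-dominant, but $[-\alpha_8]^1*\pi_\xi$ is not $\lambda$-dominant. The map $\Psi$ replaces it by the path which runs to $-\alpha_8/2$, returns to $0$, and then runs straight to $\varpi_8-\alpha_8$. For a minuscule weight no such correction is needed, since then $\varepsilon_i\le q$ on all of $\B(q\varpi)$.

Take instead $i=1$, $q=1$, and $\lambda=\varpi_1+\varpi_2+\varpi_5$, so that neither (a) nor (b) holds. The vector $\beta=\alpha_4-\alpha_1$ has squared length $4$, and hence lies in $W\varpi_1$. The path $\pi_0=[\beta]^1$ is $(\lambda,J)$-dominant with $\varepsilon_1(\pi_0)=2$, so \eqref{room} holds for $k=1$. However, $\pair{\lambda+\wt(e_1\pi_0)}{\alpha_3^\vee}=-1$. Thus, for a general fundamental weight, one correction can force another at a neighboring wall. We do not know how to carry out the whole sequence of corrections injectively.
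\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} L.~Barth and D.~Kus, \emph{Graded decompositions of fusion products in rank 2}, Kyoto J. Math. \textbf{62} (2022).

\bibitem{BBO} P.~Biane, P.~Bougerol, and N.~O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. \textbf{130} (2005), 127--167.

\bibitem{CFS} V.~Chari, G.~Fourier, and D.~Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961.

\bibitem{DP} G.~Dobrovolska and P.~Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra (2007).

\bibitem{FH} G.~Fourier and D.~Hernandez, \emph{Schur positivity and Kirillov--Reshetikhin modules}, SIGMA \textbf{10} (2014), Paper 058.

\bibitem{GJ} T.~Goertzen and S.~Jeralds, \emph{Tensor product embeddings and support containment in affine type}, arXiv:2612.36117.

\bibitem{LPP} T.~Lam, A.~Postnikov, and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

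\bibitem{LN} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{Lit1} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. \textbf{116} (1994), 329--346.

\bibitem{Lit2} P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. (2) \textbf{142} (1995), 499--525.

\bibitem{Lit3} P.~Littelmann, \emph{A plactic algebra for semisimple Lie algebras}, Adv. Math. \textbf{124} (1996), 312--331.

\bibitem{Spe} D.~E.~Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, preprint, 2026.

\end{thebibliography}

\end{document}
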